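\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\tI}{\mathrm{I}}
\newcommand{\tII}{\mathrm{II}}
\newcommand{\tIII}{\mathrm{III}}

\title[A short proof of KAM-rigidity for parabolic actions]
{A short proof of KAM-rigidity for parabolic affine abelian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

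\begin{document}

\begin{abstract}
We give a short proof of the theorem of Damjanovi\'c, Fayad and Saprykina on
linear parabolic $\Z^2$-actions on the torus with a step-2 generator:
\begin{itemize}
\item[(i)] either the action is locked, and no affine action with this linear
part is KAM-rigid,
\item[(ii)] or almost all affine actions with this linear part are ergodic and
KAM-rigid.
\end{itemize}
The growth estimates along dual orbits and the separate analysis of resonances
in the original proof are replaced by one telescoping identity, estimated in the
$\ell^1$ norm of Fourier coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction, statements and overview of the proof}

\subsection{Background and context}

A smooth group action is \emph{locally rigid} if all nearby actions are smoothly
conjugate to it. For translations of a torus, the most one can expect is
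rigidity under perturbations that keep the mean translation fixed. This weaker
property is called \emph{KAM-rigidity}. It goes back to Arnold \cite{A} for one
Diophantine translation. Moser \cite{M} proved it for simultaneously Diophantine
rotations of the circle, and his result was later extended to tori
\cite{DF,WX}. At the opposite end of the class of affine actions, Damjanovi\'c
and Katok \cite{DK} proved the local rigidity of higher rank actions by
partially hyperbolic toral automorphisms.

Parabolic actions lie between these two classes. They are not isometric, and
their derivatives grow only polynomially. Damjanovi\'c, Fayad and Saprykina
\cite{DFS} determined which linear parabolic $\Z^2$-actions with a step-2
generator are linear parts of KAM-rigid actions. Theorems \ref{thm1}--\ref{thm3}
below are theirs, and the purpose of this paper is to prove them more simply. We
use no result of \cite{DFS}. The only estimates quoted without proof are the
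classical inequalities \eqref{interp} and \eqref{comp} for $C^r$ norms.

\subsection{Main results}

Let $\lambda$ be the Haar measure on $\T^d=\R^d/\Z^d$. Throughout,
$A,B\in \mathrm{SL}(d,\Z)$ are commuting \emph{parabolic} matrices, which means
that $\tA=A-\Id$ and $\tB=B-\Id$ are nilpotent. We call $A$ \emph{step-2} if
$\tA^2=0$; the case $A=\Id$ is allowed. Put
\[
\cT=\{(\alpha,\beta)\in\R^d\times\R^d:\ \tA\beta=\tB\alpha\}.
\]
For $(\alpha,\beta)\in\cT$ the maps $a(x)=Ax+\alpha$ and $b(x)=Bx+\beta$
commute. They generate a $\Z^2$-action $\rho=\langle a,b\rangle$ on $\R^d$ and
on $\T^d$. For $n=(k,l)\in\Z^2$ we write
\[
\rho(n)x=a^kb^lx=\rho_L(n)x+\alpha_n,\qquad \rho_L(n)=A^kB^l .
\]
Vectors carry the Euclidean norm. For an integer $r\ge0$, $\|u\|_r$ is the
supremum of the norms of the differentials of $u$ of orders $0,\dots,r$. The
norm of a pair is the larger of the two norms.

\begin{definition}
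Let $\mu$ be a Borel probability measure on $\T^d$. A pair $p=(f,g)$ of
$C^\infty$ maps $\T^d\to\R^d$ is a \emph{$\mu$-centered perturbation} of $\rho$
if $\int p\,d\mu=0$ and $F=a+f$, $G=b+g$ are commuting diffeomorphisms of $\T^d$
that preserve $\mu$. It is \emph{centered} if it is $\mu$-centered for some
$\mu$.
\end{definition}

\begin{definition}\label{def:rigid}
The action $\rho$ is \emph{KAM-rigid} if there are $\eps>0$ and integers
$r_0\ge\sigma\ge0$ with the following property. For every $r\ge r_0$ and every
$\lambda$-centered perturbation with $\|p\|_r\le\eps$, there is a
$\lambda$-preserving $C^\infty$ diffeomorphism $H=\Id+h$ such that
\begin{equation}\label{conj}
H\circ F\circ H^{-1}=a,\qquad H\circ G\circ H^{-1}=b,
\end{equation}
and $\|h\|_{r-\sigma}\le C_r\eps$, with $C_r$ independent of $p$.
\end{definition}

Remark \ref{rem:norms} explains how to make the constant independent of $r$.

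\begin{definition}
A \emph{factor} of $\rho$ is an affine action induced by $\rho$ on a quotient
torus of positive dimension. It has \emph{rank one} if some nonzero element of
$\Z^2$ acts trivially on it. It is an \emph{identity} factor if all elements do,
and it is \emph{genuinely parabolic} if its linear part is nontrivial. The
linear action $\langle A,B\rangle$ is \emph{locked} if, for every
$(\alpha,\beta)\in\cT$, the action $\rho$ has an identity factor or a genuinely
parabolic factor of rank one. Otherwise it is \emph{unlocked}.
\end{definition}

\begin{theorem}\label{thm1}
Suppose that $A$ is step-2. Then one of the following holds.
\begin{itemize}
\item[(i)] $\langle A,B\rangle$ is locked, and there is no
$(\alpha,\beta)\in\cT$ for which $\rho$ is KAM-rigid.
\item[(ii)] $\langle A,B\rangle$ is unlocked, and $\rho$ is ergodic and
KAM-rigid for Lebesgue almost all $(\alpha,\beta)\in\cT$.
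\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
If $A$ and $B$ are both step-2, then in case {\rm(i)} the action $\rho$ has an
identity factor for every $(\alpha,\beta)\in\cT$. In particular it is never
ergodic.
\end{theorem}

\subsection{Diophantine actions and locked actions}

No assumption on the step is made in this subsection. We write frequencies
$m\in\Z^d$ as row vectors and put $e_m(x)=e^{2\pi i\,mx}$, so that
\[
e_m\circ\rho(n)=e_m(\alpha_n)\,e_{m\rho_L(n)} .
\]
Let $\Gamma_m=\{n\in\Z^2: m\rho_L(n)=m\}$. The map $n\mapsto m\alpha_n$ is
additive on $\Gamma_m$. If $\Gamma_m$ contains a nonzero multiple of $n$, then
it contains $n$, because the polynomial $j\mapsto m\rho_L(jn)$ takes the value
$m$ infinitely often. So $\Gamma_m$ is $\{0\}$, or $\Z^2$, or $\Z n$ with $n$
primitive. In the last case $m$ is called \emph{resonant}, with \emph{resonance
pair} $n$.

\begin{definition}\label{def:dioph}
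The action $\rho$ is \emph{$(\gamma,\tau)$-Diophantine}, where $\gamma,\tau>0$,
if for all $m\ne0$
\begin{align*}
\max\{|1-e_m(\alpha)|,|1-e_m(\beta)|\}&>\gamma|m|^{-\tau}
&&\text{when }\Gamma_m=\Z^2,\\
|1-e_m(\alpha_n)|&>\gamma|m|^{-\tau}
&&\text{when $m$ has resonance pair $n$.}
\end{align*}
It is \emph{Diophantine} if this holds for some $\gamma,\tau>0$.
\end{definition}

These are the two conditions of \cite{DFS}, on the maximal translation factor
and on the resonances. A Diophantine action is ergodic. Indeed, the Fourier
coefficients of an invariant $L^2$ function have constant modulus along each
orbit of frequencies. Hence they vanish unless $\Gamma_m=\Z^2$, and for such
$m\ne0$ they vanish by the first condition.

We say that $m\neq0$ is \emph{locking} if $\Gamma_m\ne\{0\}$ and $m\alpha_n=0$
for all $n\in\Gamma_m$ and \emph{all} $(\alpha,\beta)\in\cT$.

\begin{proposition}\label{prop:dich}
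If a locking frequency exists, then $\langle A,B\rangle$ is locked. Otherwise
$\langle A,B\rangle$ is unlocked and $\rho$ is Diophantine for almost all
$(\alpha,\beta)\in\cT$.
\end{proposition}

\begin{proof}
Let $m$ be locking. Its orbit generates an invariant group of frequencies, which
defines a factor. For $n\in\Gamma_m$ the map $\rho(n)$ leaves $e_m$ invariant,
hence also each $e_m\circ\rho(n')$, so it acts trivially on this factor. We
obtain an identity factor if $\Gamma_m=\Z^2$, and a genuinely parabolic factor
of rank one if $m$ is resonant.

Suppose now that no frequency is locking, and fix $\tau>d$. The space $\cT$ is
rational, and $\alpha_n$ is a linear function of $(\alpha,\beta)$ with integer
coefficients. So for each $m\ne0$ with $\Gamma_m\ne\{0\}$, the condition at $m$
in Definition \ref{def:dioph} involves a nontrivial character of the torus
$\cT/(\cT\cap\Z^{2d})$. Such a character is uniformly distributed on the circle.
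Thus the condition fails on a set of Haar measure at most $\gamma|m|^{-\tau}$.
Summing over $m$ and letting $\gamma\to0$, we see that almost every $\rho$ is
Diophantine.

Finally, suppose that a Diophantine $\rho$ had an identity factor or a genuinely
parabolic factor of rank one. Pull back a nontrivial character $e_m$ of the
factor, chosen in the second case so that $\Gamma_m\ne\Z^2$. Then
$\Gamma_m\ne\{0\}$, and $e_m$ is invariant under a subgroup of some finite index
$j$ in $\Gamma_m$. Hence $e_{jm}(\alpha_n)=1$ for all
$n\in\Gamma_m=\Gamma_{jm}$, contrary to Definition \ref{def:dioph}. So
$\langle A,B\rangle$ is unlocked.
\end{proof}

A locking frequency $m$ satisfies
\begin{equation}\label{mv}
mv=0\quad\text{whenever}\quad Av=Bv=v,
\end{equation}
since for all real $s,t$ the pair $(sv,tv)$ belongs to $\cT$ and has
$\alpha_{(k,l)}=(ks+lt)v$.

\begin{proposition}\label{prop:locked}
If a locking frequency exists, then no action $\rho$ with linear part
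$\langle A,B\rangle$ is KAM-rigid.
\end{proposition}

\begin{proof}
Let $m$ be locking, let $v\ne0$ be fixed by $A$ and $B$, and put
$\psi(x)=\delta\cos(2\pi mx)$ with $\delta>0$. If $m\xi=0$, the shear
$\Id+\psi\xi$ is a $\lambda$-preserving diffeomorphism. Using such shears, we
construct a $\lambda$-centered perturbation, of size $O(\delta)$ in each $C^r$
norm, for which \eqref{conj} has no continuous solution $H=\Id+h$.

Suppose that a $\lambda$-centered perturbation admits such an $H$. Then
$f+h\circ F-Ah$ is a constant integer vector, and its mean is
$-\tA\int h\,d\lambda$. The same holds for $G$ and $B$. After subtracting from
$h$ its mean, we therefore have $H\circ F=a\circ H$ and $H\circ G=b\circ H$ on
$\R^d$. For the perturbed action $\rho'=\langle F,G\rangle$ this gives
\begin{equation}\label{bounded}
\rho_L(n)h(x)-\bigl(\rho'(n)x-\rho(n)x\bigr)=h(\rho'(n)x),
\end{equation}
and the right side is bounded uniformly in $n$ and $x$.

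\emph{Case 1: $\Gamma_m=\Z^2$.} We have $\dim\cT\ge d$, while the map
$\xi\mapsto(\tA\xi,\tB\xi)$ annihilates $v$. So there is
$(\alpha',\beta')\in\cT$ outside the image of this map. Since $m$ is locking,
$m\alpha'=m\beta'=0$, and the function $mx$ is invariant under
\[
F=(\Id+\psi\alpha')\circ a=a+\psi\alpha',\qquad
G=(\Id+\psi\beta')\circ b=b+\psi\beta'.
\]
On each level set of $mx$ these are affine maps with translation part
$(\alpha,\beta)+\psi\cdot(\alpha',\beta')\in\cT$. Hence they commute, and the
left side of \eqref{bounded} is a polynomial in $n$. Being bounded, it is
constant. Taking $x=0$, we get
$(\tA h(0),\tB h(0))=\delta(\alpha',\beta')$, a contradiction.

\emph{Case 2: $\Gamma_m=\Z n_0$.} Complete $n_0$ to a basis $n_0,n_1$ of $\Z^2$.
By \eqref{mv} the shear $\Id+\psi v$ preserves $\lambda$, and it commutes with
$\rho(n_0)$ because $\psi\circ\rho(n_0)=\psi$. So we can define an action by
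\[
\rho'(n_0)=\rho(n_0),\qquad \rho'(n_1)=(\Id+\psi v)\circ\rho(n_1).
\]
The functions $\psi\circ\rho(n')$ are constant in the direction $v$. It follows
that each $\rho'(n)-\rho(n)$ is $v$ times a finite sum of functions
$\pm\psi\circ\rho(n')$. In particular the perturbation is $\lambda$-centered.
For $n=jn_1$ with $j\ge 1$, the sum is $\sum_{i=1}^j\psi\circ\rho(in_1)$. Its
$L^2$ norm is $\delta\sqrt{j/2}$, since the frequencies $\pm m\rho_L(in_1)$ are
distinct. By \eqref{bounded},
\[
\|\rho_L(jn_1)h\|_{L^2}=\delta|v|\sqrt{j/2}+O(1).
\]
This is impossible, because $\rho_L(jn_1)h$ is a polynomial in $j$ with values
in $L^2$.
\end{proof}

\subsection{KAM-rigidity}

The core of the paper is the following statement.

\begin{theorem}\label{thm3}
Suppose that $A$ is step-2 and $\rho$ is Diophantine. There are $\eps>0$ and
integers $r_0>\sigma\ge1$ such that, for every centered perturbation with
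$\|p\|_{r_0}\le\eps$, some $C^\infty$ diffeomorphism $H=\Id+h$ solves
\eqref{conj} and satisfies
\[
\|h\|_{r-\sigma}\le C_r\|p\|_r\qquad
\text{for all $r\ge r_0$ such that $\|p\|_r\le1$.}
\]
Here $C_r$ depends only on $\rho$ and $r$. If $F$ and $G$ preserve $\lambda$,
then so does $H$. In particular $\rho$ is KAM-rigid.
\end{theorem}

\begin{remark}\label{rem:norms}
In \cite{DFS} the constant in Definition \ref{def:rigid} is written $C(a,b)$,
and the $C^r$ norms are not specified. The dependence on $r$ can be absorbed
into their normalization. Choose $1\le M_0\le M_1\le\cdots$ with
$M_r\ge C_rM_{r-\sigma}$ for $r\geq r_0$. For the norms $M_r\|\cdot\|_r$,
Theorem \ref{thm3} gives Definition \ref{def:rigid} with constant $1$ for all
$r$.
\end{remark}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Theorem \ref{thm1} follows from Propositions \ref{prop:dich} and
\ref{prop:locked} and Theorem \ref{thm3}. For Theorem \ref{thm2}, let
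$\tA^2=\tB^2=0$ and assume that $\langle A,B\rangle$ is locked. It suffices to
find a locking frequency with $\Gamma_m=\Z^2$. If $\tA\tB=0$, the images of
$\tA$ and $\tB$ consist of common fixed vectors, so by \eqref{mv} every locking
frequency has $m\tA=m\tB=0$. If $\tA\tB\ne0$, take a nonzero row $m$ of
$\tA\tB$. Then $m\tA=m\tB=0$, and $m$ is locking because
$\tA\tB\alpha=\tA^2\beta=0$ and $\tA\tB\beta=\tB^2\alpha=0$ on $\cT$.
\end{proof}

\subsection{Overview of the proof of Theorem \ref{thm3}}

As in \cite{M,DK,DFS}, we use a KAM scheme. At each step the perturbation $p$
is a cocycle up to a quadratically small defect, and one has to approximate it
by a coboundary. The approximate solution must be controlled in all $C^r$ norms.
The error, however, needs to be quadratically small only in $C^0$. This point is
made in \cite{DFS}; see also \cite{W} for a KAM scheme without tame estimates.

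Our approximate solution is essentially the one in \cite{DFS}. On frequencies
moved by $A$ it is given by the one-sided sums of Katok and Robinson \cite{KR}.
On the others we divide by a small divisor, choosing the generator as Moser does
\cite{M}. There remains one obstruction for each infinite $A$-orbit. The higher
rank trick of \cite{DK} expresses it as a sum of Fourier coefficients of the
defect along a $\Z^2$-orbit.

In \cite{DFS} these double sums are shown to decay like a power of $|m|$. This
requires lower bounds for $|mA^kB^l|$ in several ranges of $(k,l)$, which rest
on the structure of unlocked actions. Resonant frequencies are handled by a
second argument, which linearizes $F^kG^l$ for a growing set of resonance pairs.

The new observation is that no decay is needed. After truncation at frequency
$N$, the scheme tolerates the loss of any fixed power of $N$, and only $O(N^d)$
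obstructions are left. A double sum contains each Fourier coefficient of the
defect at most once, so it is bounded by the $\ell^1$ norm of these
coefficients, whatever the shape of the orbit. At a resonant frequency we stop
the same sum after one period, and the length of the period does not enter the
estimate. This is Lemma \ref{lem:key}. As a result we need no growth estimate
along the $\Z^2$-orbits, and we linearize only the two generators.

The remaining ingredients are adapted from earlier work. The constant terms are
removed with the help of the invariant measure, an idea of Herman \cite{H} also
used in \cite{DFS}. The measure estimate in Proposition \ref{prop:dich}, the
use of shears in Proposition \ref{prop:locked}, and the passage from functions
to vector fields by triangularization also follow \cite{DFS}.

\subsection{Plan of the paper}

In \S\ref{sec:iter} we state the linear result, Proposition \ref{prop:lin}, and
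derive Theorem \ref{thm3} from it. In \S\ref{sec:sums} we estimate the sums
along dual orbits, for scalar functions. In \S\ref{sec:lin} we deduce
Proposition \ref{prop:lin}.

From now on $A$ is step-2 and $\rho$ is $(\gamma,\tau)$-Diophantine. We may
assume $\gamma\le1\le\tau$. The letters $C$ and $C_r$ denote constants, not
always the same, that depend only on $\rho,\gamma,\tau$ and, for $C_r$, on $r$.

\section{Proof of Theorem \ref{thm3}: the iteration}\label{sec:iter}

\subsection{The linearized problem}

For maps $w,f,g$ from $\T^d$ to $\R^d$ or $\mathbb C^d$, put
\[
\cD w=(w\circ a-Aw,\ w\circ b-Bw),\qquad
L(f,g)=(f\circ b-Bf)-(g\circ a-Ag).
\]
Since $a$ and $b$ commute, $L\cD=0$. We write $\hat u(m)$ for the Fourier
coefficients of $u$.

\begin{proposition}\label{prop:lin}
There is an integer $D\ge1$ with the following property. For every pair $p$ of
smooth maps $\T^d\to\R^d$ and every real $N\ge1$, there is a smooth map
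$w:\T^d\to\R^d$ such that
\begin{align}
\|w\|_r&\le C_rN^D\|p\|_r &&(r\ge0),\label{lin1}\\
\|p-\hat p(0)-\cD w\|_0&\le C_r\bigl(N^D\|Lp\|_0+N^{D-r}\|p\|_r\bigr)
&&(r>d).\label{lin2}
\end{align}
\end{proposition}

\subsection{The inductive step}

We use two classical inequalities, for which see \cite[Appendix A]{Ho}. The
first is interpolation:
\begin{equation}\label{interp}
\|u\|_s\le C_r\|u\|_0^{1-s/r}\|u\|_r^{s/r}\qquad(0<s<r).
\end{equation}
The second concerns compositions and inverses. If $\xi:\T^d\to\R^d$ is smooth
and $\|\xi\|_1\le1/2$, then $\Id+\xi$ is a diffeomorphism, and each of the maps
$\Phi=\Id+\xi$, $(\Id+\xi)^{-1}$, $a+\xi$, $b+\xi$ satisfies
\begin{equation}\label{comp}
\|u\circ\Phi\|_r\le C_r\bigl(\|u\|_r+\|u\|_1\|\xi\|_r\bigr)\qquad(r\ge0).
\end{equation}

\begin{lemma}\label{lem:step}
There is $c>0$ such that the following holds. Let $p$ be a centered
perturbation, let $N\ge1$, and assume $N^D\|p\|_1\le c$. Then some smooth
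diffeomorphism $H=\Id+h$ conjugates $F,G$ to $a+f_+,b+g_+$, where
$p_+=(f_+,g_+)$ is centered and
\begin{align}
\|h\|_r+\|p_+\|_r&\le C_rN^D\|p\|_r&&(r\ge0),\label{step1}\\
\|p_+\|_0&\le C_r\bigl(N^D\|p\|_0\|p\|_1+N^{D-r}\|p\|_r\bigr)&&(r>d).
\label{step2}
\end{align}
\end{lemma}

\begin{proof}
Let $p$ be $\mu$-centered. On $\R^d$,
\[
F\circ G-G\circ F=(f\circ G-Bf)-(g\circ F-Ag).
\]
This is a constant integer vector with zero $\mu$-mean, so it vanishes. Hence
$Lp=(f\circ b-f\circ G)-(g\circ a-g\circ F)$, and
\begin{equation}\label{quad}
\|Lp\|_0\le2\|p\|_0\|p\|_1 .
\end{equation}

Take $w$ from Proposition \ref{prop:lin} and put $h=-w+\int w\,d\mu$. By
\eqref{lin1}, $h$ satisfies the bound in \eqref{step1}. If $c$ is small, then
$\|p\|_1,\|h\|_1\le1/2$, so $H=\Id+h$ is a diffeomorphism. Define $f_+$ by
$H\circ F\circ H^{-1}=a+f_+$, and $g_+$ in the same way. We treat $f_+$, the
case of $g_+$ being identical. We have
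\begin{equation}\label{new}
f_+\circ H=f+h\circ F-Ah .
\end{equation}
By \eqref{comp}, $\|f_+\circ H\|_r\le C_rN^D\|p\|_r$, and in particular
$\|f_+\circ H\|_1\le C$. Composing with $H^{-1}$ and using \eqref{comp} again
gives \eqref{step1}.

The right side of \eqref{new} has zero $\mu$-mean. Thus $p_+$ is
$H_*\mu$-centered. Moreover, up to an additive constant, the right side of
\eqref{new} equals
\[
\bigl(f-\hat f(0)-(w\circ a-Aw)\bigr)+(h\circ F-h\circ a).
\]
If a function has zero mean for a probability measure and stays within $\eta$ of
a constant, then it is bounded by $2\eta$. Therefore
\[
\|p_+\|_0\le2\|p-\hat p(0)-\cD w\|_0+2\|h\|_1\|p\|_0 ,
\]
and \eqref{step2} follows from \eqref{lin2}, \eqref{quad} and \eqref{step1}.
\end{proof}

\subsection{Convergence of the scheme}

We may assume $D\ge d$. Put
\[
r_0=24D,\qquad\sigma=10D,\qquad N_j=2^{(3/2)^j}\quad(j\ge0).
\]
Let $p_0=p$ be centered, with $\|p\|_{r_0}\le\eps\le1$. As long as
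$N_j^D\|p_j\|_1\le c$, Lemma \ref{lem:step} applied to $p_j$ and $N_j$ produces
$h_j$ and $p_{j+1}$. Write $\delta_j=\|p_j\|_0$.

Since $N_0\cdots N_{j-1}\le N_j^2$, and $N_j$ grows faster than any exponential,
iteration of \eqref{step1} gives
\begin{equation}\label{high}
\|p_j\|_r\le C_rN_j^{3D}\|p\|_r\qquad(r\ge0).
\end{equation}
Interpolating between the orders $0$ and $4$, we get
\begin{equation}\label{one}
\|p_j\|_1\le CN_j^D\delta_j^{3/4}.
\end{equation}
Then \eqref{step2} yields
$\delta_{j+1}\le C_r(N_j^{2D}\delta_j^{7/4}+N_j^{4D-r}\|p\|_r)$ for $r>d$.
Set $x_j(r)=N_j^{r/2}\delta_j$, and multiply this inequality by
$N_{j+1}^{r/2}=N_j^{3r/4}$. For $r\ge r_0$ the exponents
$2D+\frac34r-\frac78(r-1)$ and $4D-\frac14r$ are negative, so
\begin{equation}\label{rec}
x_{j+1}(r)\le C_r\bigl(x_j(r-1)^{7/4}+\|p\|_r\bigr),\qquad
x_0(r)\le C_r\|p\|_r\qquad(r\ge r_0).
\end{equation}

Let $M$ be the constant in \eqref{rec} for $r=r_0$. We claim that, for small
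$\eps$, the iteration never stops and $x_j(r_0)\le2M\|p\|_{r_0}$ for all $j$.
Suppose that this bound holds for $j$. By \eqref{one},
\[
N_j^D\|p_j\|_1\le Cx_j(r_0)^{3/4}\le C(2M\eps)^{3/4}\le c,
\]
so $p_{j+1}$ is defined. Also
$x_j(r_0-1)^{7/4}\le(2M)^{7/4}\eps^{3/4}\|p\|_{r_0}\le\|p\|_{r_0}$, so
\eqref{rec} gives the bound for $j+1$. The claim follows.

Let $K_r$ denote constants that are allowed to depend also on an upper bound for
$\|p\|_r$. Starting from the claim, induction on $r$ in \eqref{rec} shows that
$x_j(r)\le K_r\|p\|_r$ for all $j$ and all $r\ge r_0$. No further smallness is
needed here. Combining this with \eqref{step1}, \eqref{interp} and \eqref{high},
we obtain
\begin{equation}\label{hj}
\|h_j\|_{r-\sigma}\le C_rN_j^D\delta_j^{\sigma/r}\|p_j\|_r^{1-\sigma/r}
\le K_rN_j^{4D-\sigma/2}\|p\|_r=K_rN_j^{-D}\|p\|_r .
\end{equation}
In particular $\sum_j\|h_j\|_1\le C\eps$.

Put $H_0=\Id$ and $H_{j+1}=(\Id+h_j)\circ H_j$. Writing $H_j=\Id+u_j$, we have
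$u_{j+1}=u_j+h_j\circ H_j$. Hence
$1+\|u_{j+1}\|_1\le(1+\|h_j\|_1)(1+\|u_j\|_1)$, and $\|u_j\|_1\le1/2$ for all
$j$ if $\eps$ is small. By \eqref{comp}, for every $s\ge1$,
\[
\|u_{j+1}-u_j\|_s\le C_s\bigl(\|h_j\|_s+\|h_j\|_1\|u_j\|_s\bigr).
\]
Since $\sum_j\|h_j\|_1\le C$, this implies first that
$\sup_j\|u_j\|_s\le C_s\sum_j\|h_j\|_s$, which is finite by \eqref{hj}, and then
that $u_j$ converges in $C^s$. The limit $h$ is smooth, $\|h\|_1\le1/2$, and
$\|h\|_{r-\sigma}\le K_r\|p\|_r$ for all $r\geq r_0$. When $\|p\|_r\le1$, this
is the estimate of Theorem \ref{thm3}. Thus $H=\Id+h$ is a smooth
diffeomorphism. Passing to the limit in $H_j\circ F=(a+f_j)\circ H_j$ and
$H_j\circ G=(b+g_j)\circ H_j$, where $p_j=(f_j,g_j)$, gives \eqref{conj}.

\subsection{The conjugacy preserves volume}

If $F$ and $G$ preserve $\lambda$, then $H_*\lambda$ is an absolutely continuous
$\rho$-invariant probability measure. It equals $\lambda$ because $\rho$ is
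ergodic. This proves Theorem \ref{thm3}, assuming Proposition \ref{prop:lin}.

\section{Sums along the dual orbits}\label{sec:sums}

\subsection{Notation and statement}

Let $E_N$ be the complex span of the $e_m$ with $0<|m|\le N$, and let
$E=\bigcup_NE_N$. For $u\in E$ put
\[
[u]_r=\sum_m|m|^r|\hat u(m)|,\qquad[u]=[u]_0 .
\]
For pairs and vectors we add the norms of the components. The operators
$Uu=u\circ a$ and $Vu=u\circ b$ commute, preserve $[\,\cdot\,]$, and map $E_N$
into $E_{CN}$. The scalar versions of $\cD$ and $L$ are
\[
\partial u=\bigl((U-1)u,(V-1)u\bigr),\qquad L_0(f,g)=(V-1)f-(U-1)g .
\]

\begin{proposition}\label{prop:scalar}
There is a linear map $S:E\times E\to E$ with $S\partial=\Id$ such that, for all
$N\ge1$ and $q\in E_N\times E_N$:
\begin{itemize}
\item[(a)] $Sq\in E_N$ and $[Sq]_r\le CN^\tau[q]_r$ for all $r\ge0$;
\item[(b)] if $Sq=0$, then $[q]\le CN^{d+2\tau}[L_0q]$.
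\end{itemize}
\end{proposition}

\subsection{Sums along the orbits of the step-2 generator}

We divide the nonzero frequencies into three types:
\begin{itemize}
\item[I.] $mA\ne m$;
\item[II.] $mA=m$ and $|1-e_m(\alpha)|>\gamma|m|^{-\tau}$;
\item[III.] $mA=m$ and $|1-e_m(\alpha)|\le\gamma|m|^{-\tau}$.
\end{itemize}
If $m$ has type III, then $(1,0)\in\Gamma_m$, and by Definition \ref{def:dioph}
the pair $(1,0)$ cannot be a resonance pair of $m$. So $mB=m$ and
$|1-e_m(\beta)|>\gamma|m|^{-\tau}$. Types I and III are invariant under $A$ and
$B$, hence so is type II. Thus $U$ and $V$ respect the corresponding
decomposition $u=u^{\tI}+u^{\tII}+u^{\tIII}$. On type II the operator $U-1$ is
diagonal, with entries of modulus greater than $\gamma|m|^{-\tau}$. The same is
true of $V-1$ on type III.

In each $A$-orbit of type I, choose one \emph{base point} $\bar m$ of least
norm. Every character $e_m$ in this orbit is a unimodular multiple of
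$U^ke_{\bar m}$ for a unique $k\in\Z$. Define a linear operator $R$ on type I by
\[
R\,U^ke_{\bar m}=\frac{U^k-1}{U-1}\,e_{\bar m}.
\]
The quotient stands for $1+U+\dots+U^{k-1}$ if $k>0$, for $0$ if $k=0$, and for
$-(U^k+\dots+U^{-1})$ if $k<0$. Directly from the definition,
\begin{equation}\label{R}
R(U-1)=\Id,\qquad\bigl(\Id-(U-1)R\bigr)U^ke_{\bar m}=e_{\bar m}.
\end{equation}
Since $\tA^2=0$, we have $m=\bar mA^k=\bar m+k\bar m\tA$. Hence $Re_m$ is a sum
of $|k|\le|m-\bar m|\le2|m|$ characters with unimodular coefficients. Their
frequencies lie on the segment from $\bar m$ to $m$, so they have norm at most
$|m|$. This is the only use of the step-2 assumption in the proof of Theorem
\ref{thm3}. It shows that $R$ does not lead out of $E_N$, and that
$[Re_m]_r\le2|m|^{r+1}$. Therefore
\[
S(f,g)=Rf^{\tI}+(U-1)^{-1}f^{\tII}+(V-1)^{-1}g^{\tIII}
\]
satisfies $S\partial=\Id$ and part (a) of Proposition \ref{prop:scalar}.

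\subsection{The obstructions}

For $m$ of type I and $u\in E$, consider the finite sum
\[
\Sigma_m(u)=\sum_{k\in\Z}\widehat{U^ku}(m).
\]
It is a sum of unimodular multiples of the coefficients $\hat u(mA^{-k})$, and
$\Sigma_m(Uu)=\Sigma_m(u)$.

\begin{lemma}\label{lem:key}
Let $f,g\in E$ and $\phi=L_0(f,g)$. For every $m$ of type {\rm I},
\[
|\Sigma_m(f)|\le\gamma^{-1}|m|^\tau[\phi].
\]
\end{lemma}

\begin{proof}
Since $\Sigma_m$ vanishes on the range of $U-1$, for every $l\ge1$ we have
\begin{equation}\label{tele}
\Sigma_m(V^lf)-\Sigma_m(f)=\sum_{j=0}^{l-1}\Sigma_m(V^j\phi).
\end{equation}
The right side is a sum of unimodular multiples of the coefficients
$\hat\phi(mA^{-k}B^{-j})$, with $k\in\Z$ and $0\le j<l$. If these frequencies
are distinct, it is at most $[\phi]$ in modulus.

Suppose that $\Gamma_m=\{0\}$. Then all the frequencies $mA^{-k}B^{-j}$,
$(k,j)\in\Z^2$, are distinct. As $f$ has finitely many nonzero coefficients,
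$\Sigma_m(V^lf)=0$ for large $l$. Thus \eqref{tele} gives
$|\Sigma_m(f)|\le[\phi]$.

Otherwise $m$ is resonant. Since $mA\ne m$, we can write its resonance pair as
$n=(k_0,l)$ with $l\ge1$. Use \eqref{tele} with this $l$. The frequencies are
again distinct, because every nonzero element of $\Gamma_m=\Z n$ has second
coordinate at least $l$ in absolute value. The operator $U^{k_0}V^l$ multiplies
the $m$-th Fourier coefficient by $e_m(\alpha_n)$, so
\[
\Sigma_m(V^lf)=\Sigma_m(U^{k_0}V^lf)=e_m(\alpha_n)\,\Sigma_m(f).
\]
Hence $|1-e_m(\alpha_n)|\,|\Sigma_m(f)|\le[\phi]$, and the Diophantine condition
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scalar}{\rm(b)}]
Let $q=(f,g)$ and $\phi=L_0q$. The equation $Sq=0$ means that $Rf^{\tI}=0$,
$f^{\tII}=0$ and $g^{\tIII}=0$. By \eqref{R}, the coefficients of $f^{\tI}$ are
then supported on base points, and at a base point $\hat f(m)=\Sigma_m(f)$. At a
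frequency of type III we have $\hat\phi(m)=(e_m(\beta)-1)\hat f(m)$. Together
with Lemma \ref{lem:key}, this shows that
$|\hat f(m)|\le\gamma^{-1}N^\tau[\phi]$ for all $m$. There are at most $CN^d$
nonzero coefficients, so
\[
[f]\le CN^{d+\tau}[\phi].
\]
Since $g^{\tIII}=0$, we have $g=S\partial g=S((U-1)g,0)$. Here
$(U-1)g=(V-1)f-\phi$ belongs to $E_{CN}$. By part (a),
$[g]\le CN^\tau(2[f]+[\phi])\le CN^{d+2\tau}[\phi]$.
\end{proof}

\section{The linearized problem. Proof of Proposition \ref{prop:lin}}
\label{sec:lin}

\subsection{Truncation}

Write $p=\hat p(0)+q+t$, where $q$ collects the frequencies $0<|m|\le N$ and
$t$ the frequencies $|m|>N$. From $|m|^r|\hat p(m)|\le C_r\|p\|_r$ we get
\begin{equation}\label{trunc}
[q]_r\le C_rN^d\|p\|_r\quad(r\ge0),\qquad
\|t\|_0\le C_rN^{d-r}\|p\|_r\quad(r>d).
\end{equation}
The components of $Lq$ lie in $E_{CN}$, and $Lq$ differs from $Lp-Lt$ by a
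constant. Bounding each of its Fourier coefficients by $\|Lp-Lt\|_0$, we obtain
\begin{equation}\label{Lq}
[Lq]\le CN^d\bigl(\|Lp\|_0+\|t\|_0\bigr).
\end{equation}

\subsection{From functions to vector fields}

Express the values of all maps in a basis of $\R^d$ in which $\tA$ and $\tB$ are
strictly lower triangular. This changes the norms by bounded factors. Let $S$,
$\partial$ and $L_0$ act componentwise. Then
\begin{equation}\label{tri}
\cD w=\partial w-(\tA w,\tB w),\qquad L(f,g)=L_0(f,g)-\tB f+\tA g .
\end{equation}
Define $w$ by the equation
\[
w=S\bigl(q+(\tA w,\tB w)\bigr).
\]
The $i$-th component of the right side involves only $w_1,\dots,w_{i-1}$, so
this determines $w_1,\dots,w_d$ in turn. By Proposition \ref{prop:scalar}(a),
they lie in $E_N$, and
\[
\|w\|_r\le C_r[w]_r\le C_rN^{d\tau}[q]_r\le C_rN^{d\tau+d}\|p\|_r .
\]

Let $q'=q-\cD w$. Its components lie in $E_{CN}$. We have $Sq'=0$, by the
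definition of $w$ and the identity $S\partial=\Id$. We also have $Lq'=Lq$. Let
$q'_i$ be the pair formed by the $i$-th components of $q'$. By \eqref{tri},
$L_0q_i'$ is the sum of $(Lq)_i$ and a fixed linear combination of the entries
of $q_1',\dots,q_{i-1}'$. Proposition \ref{prop:scalar}(b) gives
\[
[q_i']\le CN^{d+2\tau}\Bigl([Lq]+\sum_{j<i}[q_j']\Bigr),
\qquad\text{hence}\qquad [q']\le CN^{d(d+2\tau)}[Lq].
\]
Since $p-\hat p(0)-\cD w=q'+t$, estimates \eqref{trunc} and \eqref{Lq} now give
\eqref{lin2}. Both \eqref{lin1} and \eqref{lin2} hold for any integer
$D\ge d(d+2\tau+2)$. Finally, $p$ is real and $\cD$ commutes with complex
conjugation, so we may replace $w$ by its real part. This proves Proposition
\ref{prop:lin}, and with it Theorems \ref{thm1}--\ref{thm3}. \qed

\end{document}
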